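\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\RP{\mathbb{RP}}
\def\x{\times}
\def\phi{\varphi}
\def\p{\mathbf{p}}
\def\K{\mathcal{K}}
\def\L{\mathcal{L}}
\def\F{\mathcal{F}}
\def\E{\mathcal{E}}
\def\J{\mathcal{J}}
\def\Emb{\mathrm{Emb}}
\def\Conf{\mathrm{Conf}}
\def\Br{\mathrm{Br}}
\def\Lie{\mathrm{Lie}}
\def\hofib{\mathrm{hofib}}

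\title{Graphing and spaces of long links beyond the metastable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute, up to knotting, the integral homotopy groups of spaces of long links of codimension at least three throughout the quadruple-point-free range, and we determine the graphing map on them. The number and dimensions of the components are arbitrary, and the range is sharp when the dimensions are equal. This extends results of Haefliger, M.~Skopenkov, and Koytcheff, and it proves a conjecture of Koytcheff on generators. In all degrees, we show that a class killed by iterated graphing is torsion after a single graphing, which is an intrinsic form of a conjecture of Turchin. We deduce exactly which rational classes of equidimensional links of dimension at least two arise by joining the components of pure braids.
\end{abstract}

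\maketitle

\tableofcontents

\section{Introduction}

Let $\L^n_{p_1,\dots,p_m}$ be the space of long links $\coprod_j \R^{p_j}\hookrightarrow \R^n$, where $1\leq p_j\leq n-3$. We write $\L^n_{m\cdot p}$ when every $p_j$ equals $p$, and $\K^n_p$ when $m=1$. The trace of a loop of links is a link of one dimension more, which defines the graphing map
\[
G:\Omega\L^n_{p_1,\dots,p_m}\to\L^{n+1}_{p_1+1,\dots,p_m+1}.
\]
Koytcheff \cite{K} used this map to compute $\pi_i\L^n_{m\cdot p}$ for $i<2n-3p-3$, and also for $i=2n-3p-3$ under lower bounds on $p$. He found generators by graphing pure braids and joining their components, and he asked how far such a description extends.

We answer this integrally in a larger range and rationally in all degrees:
\begin{itemize}
\item Theorem \ref{T:A} computes the homotopy groups modulo knotting, and the effect of graphing on them, in the quadruple-point-free range. For equidimensional links this range is $i\leq 3n-4p-6$.
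\item Theorem \ref{T:B} determines the rational kernel of graphing in every degree.
\item Theorems \ref{T:C} and \ref{T:D} identify the classes that come from pure braids. They settle two conjectures from \cite{K}.
\end{itemize}

\subsection{Previous related results}
Haefliger \cite{H:links} computed the group of isotopy classes of links $S^p\sqcup S^q\hookrightarrow S^n$ in a range, which M.~Skopenkov \cite{Sk} enlarged to $2p+2q\leq 3n-6$. Their formula is the case $i=0$, $m=2$ of Theorem \ref{T:A}. Crowley, Ferry, and M.~Skopenkov \cite{CFS} found the ranks of the groups of isotopy classes in all dimensions.

Budney \cite{B} computed the first nontrivial group $\pi_{2n-3p-3}\K^n_p$ by graphing. Koytcheff treated $\pi_i\L^n_{p,q}$ modulo knotting for $p\leq q$ and $i\leq 2n-2p-q-4$ \cite[Theorem B, Proposition 4.6]{K}. He also computed $\pi_{2n-3p-3}\L^n_{m\cdot p}$, with generators, when $p\geq 3$ or $p=m=2$ \cite[Theorems D and E]{K}. Mu\~noz-Ech\'aniz \cite{ME} described the difference between embeddings and block embeddings in a range by algebraic $K$-theory, and he applied this to the homotopy groups of $\K^n_p$.

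Rationally, the homotopy groups of spaces of long links are given by graph homology, by work of Songhafouo Tsopm\'en\'e and Turchin \cite{ST} and of Fresse, Turchin, and Willwacher \cite{FTW}. Komendarczyk, Koytcheff, and Voli\'c \cite{KKV} showed that Whitehead products without repeated indices in configuration spaces stay nontrivial under graphing.

\subsection{Main results and organization}
Write $\RP^b_a=\RP^b/\RP^{a-1}$ and $\pi^s_*$ for stable homotopy groups.

\begin{mainthm}\label{T:A}
Let $m\geq 2$, $1\leq p_1\leq\dots\leq p_m\leq n-3$, and $0\leq i\leq 3n-2p_{m-1}-2p_m-6$.
\begin{itemize}
\item[(a)] There is an isomorphism
\begin{align*}
\pi_i\L^n_{p_1,\dots,p_m}\cong{}&
\bigoplus_a\pi_i\K^n_{p_a}\ \oplus\
\bigoplus_{a<b}\left(\pi_{i+p_a}S^{n-p_b-1}\oplus\pi^s_{i+p_a+p_b+2-n}\RP^{n-2}_{n-p_a-1}\right)\\
&\oplus\bigoplus_{a<b<e}\pi^s_{i+p_a+p_b+p_e+3-2n}.
\end{align*}
\item[(b)] For $i\geq 1$, graphing preserves the summands. On the projective summands it is induced, up to sign, by the inclusions $\RP^{n-2}_{n-p_a-1}\subset\RP^{n-1}_{n-p_a-1}$. It is bijective on the other summands indexed by pairs and triples.
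\item[(c)] If every $p_a=p$, the range is sharp. In degree $3n-4p-5\geq0$, after the knot summands are removed, the left-hand side in (a) has greater rank than the right-hand side.
\end{itemize}
\end{mainthm}

For example, $\pi_i\L^n_{1,1}\cong(\pi_i\K^n_1)^2\oplus\pi_{i+1}S^{n-2}\oplus\pi^s_{i-2n+6}$ for $i\leq 3n-10$. The proof compares a link with its two linking coefficients and its Gauss map. For isotopy classes such a comparison appears in \cite{H:links, Sk}. We carry it out for spaces by manifold calculus.

Graphing a class in $\pi_i$ repeatedly ends in an isotopy class after $i$ steps. The next result says that rationally all the loss occurs at the first step.

\begin{mainthm}\label{T:B}
Let $m\geq1$, $1\leq p_1\leq\dots\leq p_m\leq n-3$, and $i\geq 1$. If $x\in\pi_i\L^n_{p_1,\dots,p_m}$ and $G^i_*x=0$, then $G_*x$ has finite order. Thus $G_*$ and $G^i_*$ have the same kernel rationally.

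If in addition $x$ restricts to zero on each component, then every prime $\ell$ dividing the order of $G_*x$ satisfies $(\ell-1)(n-p_m-2)<i+p_m$.
\end{mainthm}

One cannot conclude that $G_*x=0$; see Example \ref{Ex:Eta}. The proof adapts two known ideas. One is the use of power maps in Turchin's Hodge decomposition \cite{T}. The other is the nullhomotopy of the inclusion $\K^n_1\to\K^{n+1}_1$, studied by Budney \cite{B}.

We turn to generators for equidimensional links, with codimension $c=n-p$. Let $b_{ab}\in\pi_{c-1}\Conf(m,\R^c)$ be the class in which point $a$ orbits point $b$. Let $\omega\in\pi_{2n-3p-3}\L^n_{p,p}$ be the result of graphing the Borromean class $[b_{21},b_{31}]$ and joining its last two components. Let $\J_i\subset\pi_i\L^n_{m\cdot p}$ be the subgroup of \emph{joined braids}, the classes obtained from pure braids by graphing and joining components (Definition \ref{D:Joined}).

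\begin{mainthm}\label{T:C}
Let $m\geq2$, $1\leq p\leq n-3$, and $c=n-p$.
\begin{itemize}
\item[(a)] Put $\Lambda=\Z$ if $p=1$ or $c$ is odd, and $\Lambda=\Z/2$ otherwise. If $2n-3p-3\geq0$, then
\[
\pi_{2n-3p-3}\L^n_{m\cdot p}\cong
\Lambda^m\oplus\Lambda^{\binom m2}\oplus(\pi_{2c-3}S^{c-1})^{\binom m2}\oplus\Z^{\binom m3}.
\]
The four kinds of summands are generated respectively by knots, by $\omega$ on a pair of components, by graphs of classes in $\Conf(2,\R^c)\simeq S^{c-1}$, and by the graph of $[b_{21},b_{31}]$ on a triple of components.
\item[(b)] For $0\leq i\leq 3n-4p-6$, a class that restricts to zero on each component lies in $\J_i$ if and only if all of its projective coordinates come from the bottom cell $S^{c-1}\subset\RP^{n-2}_{c-1}$.
\end{itemize}
\end{mainthm}

Part (a) proves \cite[Conjecture 5.11]{K}: the classes listed there generate, and none can be omitted. Part (b) answers \cite[Question 5.12(a)]{K} negatively, even for isotopy classes of links with unknotted components; see Example \ref{Ex:NotBraid}.

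The Smale invariants of a class are the classes of its components in the space of long immersions.

\begin{mainthm}\label{T:D}
Let $m\geq1$ and $2\leq p\leq n-3$.
\begin{itemize}
\item[(a)] The subspace $\J_0\otimes\Q$ of $\pi_0\L^n_{m\cdot p}\otimes\Q$ is the kernel of the Smale invariants. It has codimension $m$ if $p\equiv3 \pmod 4$ and $2n<3p+3$, and otherwise it is the whole space.
\item[(b)] For any $i\geq0$, a class in $\pi_i\L^n_{m\cdot p}\otimes\Q$ lies in $\J_i\otimes\Q$ if and only if it is in the image of $G_*$ and its Smale invariants vanish. Moreover, $G^i_*$ maps $\J_i\otimes\Q$ isomorphically onto the subspace $\J_0\otimes\Q$ of $\pi_0\L^{n+i}_{m\cdot(p+i)}\otimes\Q$.
\end{itemize}
\end{mainthm}

It was conjectured in \cite[Section 5.5]{K} that every rational isotopy class is a joined braid. By part (a), this always holds modulo knotting, but it fails, for example, for knots $\R^7\hookrightarrow\R^{10}$.

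The same section records Turchin's conjecture that graphing is rationally zero on graphs with cycles. For equidimensional links modulo knotting, Theorems \ref{T:B} and \ref{T:D} show that the rank of $G_*$ equals the rank of the group of isotopy classes at the end of the graphing sequence. This is the dimension of the tree part of graph homology \cite{ST}. So the kernel has exactly the dimension that the conjecture predicts. We do not check that a particular identification with graph homology carries this kernel onto the part with cycles.

Section \ref{S:Definitions} fixes definitions and quotes the results we need from manifold calculus. Section \ref{S:Range} proves parts (a) and (b) of Theorem \ref{T:A}. Section \ref{S:Kernel} proves Theorem \ref{T:B}, using only Lemma \ref{L:Brunnian} from Section \ref{S:Range}. Section \ref{S:Braids} proves Theorems \ref{T:C} and \ref{T:D} and part (c) of Theorem \ref{T:A}.

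\section{Key definitions}\label{S:Definitions}

We define the spaces in Section \ref{S:Spaces} and the maps between them in Section \ref{S:Maps}. Section \ref{S:Calculus} recalls manifold calculus.

\subsection{Spaces of links and their Brunnian summands}\label{S:Spaces}
We use a compact model. Let $I=[-1,1]$ and $\p=(p_1,\dots,p_m)$. The standard link $L\subset I^n$ has components $P_j=\{t_j\}\x0\x I^{p_j}$, where $-1<t_1<\dots<t_m<1$. An embedding of a submanifold is always smooth, equals the inclusion near the ambient boundary, and sends interior points to interior points. Then $\L^n_\p=\Emb(L,I^n)$, based at the inclusion. Stacking in the last coordinate makes it an H-space whose $\pi_0$ is an abelian group.

For $S\subset\{1,\dots,m\}$, let $\rho_S$ be the fibration that restricts a link to the components in $S$. Let $\iota_S$ be its homotopy section, which adds standard components away from a given link. On homotopy groups, the idempotents $e_S=(\iota_S\rho_S)_*$ satisfy $e_Se_T=e_{S\cap T}$ \cite[Proposition 2.11]{K}. Hence
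\begin{equation}\label{Eq:Split}
\pi_i\L^n_\p=\bigoplus_{S\neq\varnothing}\Br_i(\p|_S),
\end{equation}
where the \textbf{Brunnian subgroup} $\Br_i(\p)\subset\pi_i\L^n_\p$ consists of the classes killed by every restriction to a proper sublink. For $m=1$ it is all of $\pi_i\K^n_p$.

A \textbf{framing} of a link $f$ is an isomorphism, covering $f$ and equal to the identity near the boundary, from the normal bundle of $L$ to that of $f(L)$. The space $\F^n_\p$ of framed links is equivalent to the space of embeddings of a tubular neighborhood of $L$. There is a fibration sequence
\begin{equation}\label{Eq:Framed}
\prod_j\Omega^{p_j}SO(n-p_j)\to\F^n_\p\to\L^n_\p\to\prod_j\Omega^{p_j}BSO(n-p_j).
\end{equation}
The splitting \eqref{Eq:Split} holds for framed links too. By \eqref{Eq:Framed}, the framed and unframed Brunnian subgroups coincide when $m\geq2$.

\subsection{Graphing, cabling, and joining maps}\label{S:Maps}
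For a smooth loop $f_t$, $t\in I$, of links, \textbf{graphing} is given by $G(f)(x,t)=(f_t(x),t)$. It preserves \eqref{Eq:Split}. It also acts on \eqref{Eq:Framed}, by equivalences on the two outer terms.

For $w\geq1$, the \textbf{cabling} map $\Delta^w$ replaces the first component of a framed link by $w$ parallel framed copies. It is defined by restricting an embedding of a tubular neighborhood of $P_1$ to $w$ thinner parallel tubes. It commutes with graphing.

\begin{definition}
Let $L'=\bigcup_{a=1}^{m'}P'_a$ and $L=\bigcup_{j=1}^mP_j$ be standard links. Let $\phi:\{1,\dots,m'\}\to\{1,\dots,m\}$ satisfy $\dim P'_a=\dim P_{\phi(a)}$. An \textbf{insertion} of type $\phi$ is an orientation-preserving smooth injective immersion $g:I^n\to\mathrm{int}\,I^n$ such that $g^{-1}(L)=L'$ and $g$ maps each $P'_a$ into $P_{\phi(a)}$ preserving orientation. The \textbf{joining map} $J_g$ sends a link $f$, framed or not, to the link equal to $gfg^{-1}$ on $g(L')$ and standard elsewhere.
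\end{definition}

The joining map of \cite[Definition 2.6]{K} is of this form, as are its iterates and the maps $\iota_S$. The composite $\rho_SJ_g$ factors through $\rho_{\phi^{-1}S}$. So $J_g$ preserves Brunnian classes when $\phi$ is surjective.

\begin{lemma}\label{L:Insertion}
If all components have dimension at least $2$, then up to based homotopy $J_g$ depends only on $\phi$, and it is additive on $\pi_0$.
\end{lemma}

\begin{proof}
Join a point of $I^n-L'$ by arcs to the centers of the $P'_a$, forming a tree. The pair $(I^n,L')$ shrinks into any neighborhood of this tree. So an insertion is determined up to isotopy by its values and derivative along the tree.

Given two insertions of type $\phi$, we can make them agree at the leaves and at the root, since configuration spaces of $P_j$ are connected and orientations are preserved. We can then make them agree on the edges, since $I^n-L$ is simply connected and $n\geq4$. The derivatives along an edge ending on $P_j$ now differ by an element of $\pi_1SO(n-1)$. A rotation at the leaf removes this difference, because $\pi_1SO(n-p_j-1)\to\pi_1SO(n-1)$ is onto. The same argument for two disjoint cubes shows that $J_g$ respects stacking.
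\end{proof}

In this situation we write $J_\phi$ for $J_g$, so that $J_\phi J_{\phi'}\simeq J_{\phi\phi'}$. For any insertion $g$ of type $\phi$, even with $1$-dimensional components, $g\x\mathrm{id}_I$ becomes an insertion after its last coordinate is shrunk. Therefore $G\circ\Omega J_g\simeq J_\phi\circ G$.

\begin{definition}\label{D:Joined}
The group of \textbf{joined braids} $\J_i=\J_i(p,n)\subset\pi_i\L^n_{m\cdot p}$ is generated by the classes $(J_g)_*G^p_*\beta$, for all $m'$, all $\beta\in\pi_{i+p}\Conf(m',\R^{n-p})$, and all insertions $g$.
\end{definition}

A sum of such classes is again one, as we see by placing braids side by side. The compatibility of joining with graphing gives
\begin{equation}\label{Eq:GJ}
G_*\J_{i+1}(p,n)=\J_i(p+1,n+1)\qquad\text{for } p\geq1.
\end{equation}

\subsection{Results from manifold calculus}\label{S:Calculus}
Let $X$ be a compact manifold. Let $F$ be a good contravariant functor, in the sense of Weiss \cite{W}, on the open subsets containing $\partial X$. An isotopy-invariant functor on compact codimension-zero submanifolds defines one by taking homotopy limits. The components of $X$ may have different dimensions; see also \cite{MV}. We use three facts about the Taylor tower $T_kF$.

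\begin{itemize}
\item[(T1)] \cite[Sections 8--10]{W} Each homotopy fiber of $T_kF(U)\to T_{k-1}F(U)$ is a space of sections of a fibration over the space of $k$-element subsets $S\subset U-\partial X$. The sections are prescribed near the fat diagonal and near $\partial X$. The fiber over $S$ is a total homotopy fiber of the cube $R\mapsto F(V_R)$, $R\subset S$, where $V_R$ is a collar together with small balls around $R$. For based $F$, the fiber over the basepoint is denoted $L_kF(U)$. Its sections are prescribed to be trivial, and its description is natural in $U$ and in the pair $(X,F)$.
\item[(T2)] \cite[Theorem 2.3, Section 5]{GW} Call $F$ \emph{$\rho$-analytic} if there is a constant $\kappa$ such that attaching $r\geq2$ disjoint handles of indices $q_1,\dots,q_r<\rho$ always gives a $(\kappa+\sum(\rho-q_j))$-cartesian cube. If $U$ is built from a collar by handles of index at most $q<\rho$, then $F(U)\to T_kF(U)$ is $(\kappa+(k+1)(\rho-q))$-connected for $k\geq1$.
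\item[(T3)] \cite{GK}, \cite[Corollary 1.4]{GW} For an $n$-manifold $N$, the functor $\Emb(-,N)$ is $(n-2)$-analytic with $\kappa=3-n$.
\end{itemize}
We also use the higher Blakers--Massey theorem \cite[Theorem 2.3]{G}: a strongly cocartesian cube whose initial maps are $k_j$-connected is $(1+\sum(k_j-1))$-cartesian.

\section{Homotopy groups in the quadruple-point-free range}\label{S:Range}

By \eqref{Eq:Split}, it suffices to compute Brunnian subgroups. Section \ref{S:Many} does this for three or more components. Section \ref{S:Square} treats two components, and Section \ref{S:ProofA} assembles the result.

\subsection{Brunnian classes and linking coefficients}\label{S:Many}
Let $m\geq2$ and $p_1\leq\dots\leq p_m$. For $S\subset\{2,\dots,m\}$, let $N_S$ be the complement in $I^n$ of open tubes around the $P_j$ with $j\in S$. Then $N_S\simeq\bigvee_{j\in S}S^{n-p_j-1}$. Let $Y$ be the total fiber of the cube $S\mapsto N_S$. It is $s$-connected, where
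\[
s=\sum_{j\geq2}(n-p_j-2).
\]
The restriction fibrations have compatible sections, so $\Br_i(\p)$ is $\pi_i$ of the total fiber of $S\mapsto\Emb(P_1,N_S)$. Regarding embeddings as maps defines the \textbf{linking coefficient} $\lambda_1:\Br_i(\p)\to\pi_{i+p_1}Y$.

\begin{lemma}\label{L:Brunnian}
The map $\lambda_1$ has a section given by $p_1$-fold graphing, and it is an isomorphism for $i\leq s+n-2-2p_1$. In particular, $\Br_i(\p)=0$ for $i\leq s-p_1$.
\end{lemma}

\begin{proof}
Each $N_S$ is a product with $I^{p_1}$. Taking graphs therefore gives a section, naturally in $S$ \cite[Lemma 3.1]{K}.

For $U\subset P_1$, let $F(U)$ be the total fiber of $S\mapsto\Emb(U,N_S)$. Its tower converges by (T2) and (T3). The Stiefel manifold factor in the space of immersions is independent of $S$. Hence $T_1F(P_1)\simeq\Omega^{p_1}Y$, and the map to $T_1F(P_1)$ induces $\lambda_1$.

For $k\geq2$, the fiber in (T1) is the total fiber of $(R,S)\mapsto\Emb(R,N_S)$, where $R$ runs over subsets of a $k$-point set. Forgetting one chosen point is a fibration. So this is also the total fiber of $(R',S)\mapsto N_S-R'$, where $R'$ runs over subsets of the other $k-1$ points. The latter cube is strongly cocartesian, and its total fiber is $((k-1)(n-2)+s)$-connected. Thus $L_kF(P_1)$ is $((k-1)(n-2)+s-kp_1)$-connected. This number is smallest for $k=2$, which gives injectivity in the stated range.
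\end{proof}

\begin{remark}
We use Lemma \ref{L:Brunnian} in place of \cite[Theorem C]{K}. For unequal dimensions, the bound stated there needs $p_{m-\ell}$ in place of $p_1$, as the Brunnian classes on the last $\ell+1$ components show.
\end{remark}

\subsection{A highly cartesian square for 2-component links}\label{S:Square}
Let the components be $P$ and $Q$, of dimensions $1\leq p\leq q\leq n-3$, and put
\[
d=3n-2p-2q-5.
\]
Let $A\subset P$ and $B\subset Q$ be compact codimension-zero submanifolds containing collars. Call a continuous map $A\to I^n$ \emph{neat} if it is the inclusion on $\partial P$ and sends all other points to the interior. Define neat maps on $B$ likewise. Consider the square
\begin{equation}\label{Eq:Square}
\vcenter{\xymatrix{E(A,B)\ar[r]\ar[d]&E_2(A,B)\ar[d]\\E_1(A,B)\ar[r]&E_{12}(A,B).}}
\end{equation}
The spaces $E$, $E_1$, and $E_2$ consist of pairs $(f:A\to I^n,\ g:B\to I^n)$ with disjoint images. In $E$ both are embeddings. In $E_1$, $f$ is a neat map and $g$ is an embedding, and in $E_2$ the roles are reversed. The space $E_{12}$ consists of triples $(f,g,h)$, where $f$ and $g$ are any neat maps and $h:A\x B\to\R^n-0$ satisfies
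\[
h(x,y)=f(x)-g(y)\quad\text{whenever }x\in\partial P\text{ or }y\in\partial Q.
\]
The maps to $E_{12}$ use this formula for all $(x,y)$. They are a form of the generalized linking number of \cite{GM}.

\begin{proposition}\label{P:Square}
For $(A,B)=(P,Q)$, the square \eqref{Eq:Square} is $d$-cartesian.
\end{proposition}

\begin{proof}
All restriction maps in $A$ and $B$ are Serre fibrations, by isotopy extension and homotopy extension. Since continuous maps can be glued, $E_1$ and $E_{12}$ take unions in the variable $A$ to homotopy pullbacks. The same holds for $E_2$ and $E_{12}$ in the variable $B$.

\textbf{Convergence.} We claim that all four functors on $P\sqcup Q$ are $(n-2)$-analytic. For $E$ this is (T3). For $E_{12}$, every cube given by three or more handles is cartesian.

For $E_1$, a cube is cartesian if two of its handles are attached to $A$. Otherwise it is a cube with $A$ fixed, or a map between two such cubes. As the constant in (T2) is arbitrary, we may assume that $A$ is fixed and that handles of indices $q_j$ are attached to $B$, giving submanifolds $B_S$. The space $E_1(A,B_S)$ fibers over $\Emb(B_S,I^n)$, and (T3) applies to the cube of bases. The fiber is the space of neat maps $A\to I^n-g(B_S)$. These complements form a strongly cocartesian cube with $(n-q_j-1)$-connected initial maps. So the cube of fibers is $(1-p+\sum(n-2-q_j))$-cartesian. This proves the claim for $E_1$, and $E_2$ is symmetric.

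Let $H$ be the homotopy pullback of $E_1\to E_{12}\leftarrow E_2$. Fix any point of $H(P,Q)$, and let $\Phi(A,B)$ be the homotopy fiber of $E(A,B)\to H(A,B)$ over its restriction. By the claim, the tower of $\Phi$ converges.

\textbf{Layers.} Let $A$ be a collar together with $j$ balls, and $B$ a collar together with $k$ balls. If $j=0$, both vertical maps in \eqref{Eq:Square} are equivalences.

Suppose $j=1$. Then the derivative of $f$ at the center of the ball gives an equivalence $E\simeq E_1\x V_p(\R^n)$. It also gives $E_2\simeq E_{12}\x V_p(\R^n)$. Indeed, if $z$ is the image of the center, then $g\mapsto z-g$ is an equivalence from neat maps $B\to I^n-z$ to maps $B\to\R^n-0$ with the required boundary values. So \eqref{Eq:Square} is again cartesian. By symmetry, $\Phi(A,B)$ is contractible whenever $j\leq1$ or $k\leq1$.

Suppose $j,k\geq2$, and consider the $(j+k)$-cubes given by deleting balls. The cube for $H$ is cartesian. The cube for $E$ is $((j+k-1)(n-2)+1)$-cartesian by (T3), and hence so is the cube for $\Phi$.

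The space of configurations with $j$ points in $P$ and $k$ points in $Q$ has dimension $jp+kq$. By (T1), every homotopy fiber of $T_r\Phi(P,Q)\to T_{r-1}\Phi(P,Q)$ is therefore a product, over $j+k=r$ with $j,k\geq2$, of spaces with connectivity at least
\[
(j+k-1)(n-2)-jp-kq\geq d-1.
\]
Since $T_0\Phi$ is contractible, $\Phi(P,Q)$ is $(d-1)$-connected.
\end{proof}

From now on $(A,B)=(P,Q)$ and $c=n-p$. Let $W_i$ be the kernel of $\lambda_1$, so that
\begin{equation}\label{Eq:W}
\Br_i(p,q)=\pi_{i+p}S^{n-q-1}\oplus W_i.
\end{equation}
Graphing preserves this splitting. Exchanging the roles of the components defines $\lambda_2:\Br_i(p,q)\to\pi_{i+q}S^{c-1}$.

\begin{proposition}\label{P:Theta}
There is a homomorphism $\theta:W_i\to\pi_{i+q+1}(\Omega^pS^{n-1},S^{c-1})$ that is bijective for $i<d$ and surjective for $i=d$. Up to sign, its composite with the boundary map is $\lambda_2$, and it carries graphing to the map induced by the suspension $\Omega^pS^{n-1}\to\Omega^{p+1}S^n$.
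\end{proposition}

\begin{proof}
The space $E_1$ fibers over $\K^n_q$ with a section and with fiber $\Omega^pS^{n-q-1}$. So the H-map $E\to\K^n_p\x E_1$ is onto on homotopy groups, with kernel $W_*$. Thus $W_i$ is $\pi_i$ of its homotopy fiber. Proposition \ref{P:Square} gives a $d$-connected map
\[
\hofib(E\to\K^n_p\x E_1)\longrightarrow\hofib(E_2\to\K^n_p\x E_{12}),
\]
and we let $\theta$ be the induced map on $\pi_i$.

To identify the target, we may fix $f$ to be the inclusion in both $E_2$ and $E_{12}$, because neat maps form a convex set. Let $Z$ be the space of pairs $(z,u)$, where $z\in I^n-\partial P$ and $u:P\to\R^n-0$ satisfies $u(x)=x-z$ on $\partial P$. It contains $I^n-P$ as the pairs with $u(x)=x-z$ everywhere. With $f$ fixed, $E_2\to E_{12}$ is obtained by mapping $Q$, relative to its boundary, into $I^n-P\to Z$. So the target of $\theta$ is $\pi_{i+q+1}(Z,I^n-P)$, and the boundary map gives $\lambda_2$.

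Let $Z^p$ be the space of maps $\R^p\to(\R^c\x\R^p)-0$ at bounded distance from the inclusion, with the uniform topology. Then $Z^p\simeq\Omega^pS^{n-1}$. The map $Z^p\to Z^{p+1}$, $u\mapsto u\x\mathrm{id}_\R$, is the suspension in its unreduced form. Extending $u$ by the formula $x-z$ gives a weak equivalence $Z\to Z^p$. It carries $I^n-P$ by an equivalence to the subspace of translates of the inclusion, which deformation retracts onto $Z^0\simeq S^{c-1}$. This identifies the pair $(Z,I^n-P)$ with $(\Omega^pS^{n-1},S^{c-1})$.

Next we extend graphing to the whole square. On $E_1$ and $E_2$ the usual formula applies. For a loop $(f_t,g_t,h_t)$ in $E_{12}$, put $\delta_t(x,y)=h_t(x,y)-f_t(x)+g_t(y)$. Send the loop to $(Gf,Gg,h')$, where
\[
h'((x,s),(y,t))=\bigl(f_s(x)-g_t(y)+\chi(s,t)\delta_t(x,y),\ s-t\bigr),
\qquad \chi(s,t)=\min\Bigl\{1,\frac{1-s^2}{1-t^2}\Bigr\}.
\]
This is continuous because $\delta_{\pm1}=0$, and it is nonzero because $\chi(t,t)=1$. It satisfies the boundary condition, and it equals $Gf-Gg$ when $\delta=0$. So graphing is a map of squares.

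When $f$ is the inclusion, this construction sends a point $(z,u)\in Z$ at time $t$ to the point
\[
(x,s)\mapsto\bigl(x-z+\chi(s,t)(u(x)-x+z),\ s-t\bigr)
\]
of $Z^{p+1}$, where $\chi=0$ for $|s|\geq1$. Deform $\chi$ linearly to $1$, and then deform $t$ to $0$. This homotopy preserves translates and ends at $u\x\mathrm{id}_\R$, which proves the claim about graphing.

It remains to see that $\theta$ is additive for $i=0$. If $p=1$, its target is zero. If $p\geq2$, then graphing $\pi_1\L^{n-1}_{p-1,q-1}\to\pi_0\L^n_{p,q}$ is onto \cite[Lemmas 4.1 and 4.2]{K}. So additivity follows from the case $i=1$.
\end{proof}

\subsection{The calculation}\label{S:ProofA}
For $r\geq2$ there are isomorphisms
\begin{equation}\label{Eq:James}
\pi_j(\Omega^pS^{r+p},S^r)\cong\pi^s_{j-r}\RP^{r+p-1}_r\qquad(j\leq3r-2),
\end{equation}
compatible with increasing $p$ \cite{Ja, Mi}. Indeed, $\Omega^pS^{r+p}/S^r$ is obtained from $\Sigma^r\RP_r^{r+p-1}$ by attaching cells of dimension at least $3r$, so homotopy excision and the Freudenthal theorem apply.

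\begin{proof}[Proof of Theorem \ref{T:A} (a) and (b)]
The bound on $i$ passes to sublinks, so we only need to compute $\Br_i(\p)$ for $m\geq 2$.

For $m=2$, combine \eqref{Eq:W}, Proposition \ref{P:Theta}, and \eqref{Eq:James} with $r=n-p-1$. The last applies because $i+q+1\leq3n-2p-q-5\leq3r-2$.

For $m=3$, Lemma \ref{L:Brunnian} gives $\Br_i(\p)\cong\pi_{i+p_1}Y$, compatibly with graphing. By Hilton's theorem \cite{Hi}, $\pi_*Y$ is the sum of the homotopy groups of $S^{2n-p_2-p_3-3}$ and of spheres of dimension at least $3n-p_2-2p_3-5$. We have $i+p_1\leq3n-p_2-2p_3-6$. So only the first sphere contributes, and its group is stable.

For $m\geq4$, we have $i\leq s-p_1$, so $\Br_i(\p)=0$ by Lemma \ref{L:Brunnian}.
\end{proof}

\begin{example}\label{Ex:Eta}
On projective summands, the graphing maps $\pi_5\L^5_{1,1}\to\pi_4\L^6_{2,2}\to\pi_3\L^7_{3,3}$ are
\[
\pi^s_4S^3\to\pi^s_4\RP^4_3\to\pi^s_4\RP^5_3,
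\qquad\text{that is,}\qquad\Z/2\xrightarrow{\cong}\Z/2\to0.
\]
So an integral class can survive one graphing and die after the next.
\end{example}

\section{The kernel of graphing in all degrees}\label{S:Kernel}

We now prove Theorem \ref{T:B} by slicing one component into arcs. Section \ref{S:Scan} shows that the slices of a graph carry only homotopy-theoretic information. Section \ref{S:Power} shows that slicing detects every class on which cabling acts linearly. In Section \ref{S:ProofB}, an induction on the number of components reduces the theorem to such classes.

\subsection{Scanning a graph}\label{S:Scan}
Let $p=p_1$ be the smallest dimension, and let $c=n-p$. The complement of open tubes around $P_2,\dots,P_m$ is a product $M\x I^p$, where $M\subset I^c$ is simply connected. Also $P_1=\{z\}\x I^p$ for a point $z\in M$.

For $1\leq j\leq q$, let $\E(j,q)$ be the space of framed embeddings of $\{z\}\x I^j\x0$ in $M\x I^q$. Then $\E(p,p)$ is the fiber of the map that forgets the first component of a link in $\F^n_\p$. That map has a section, so $\pi_*\E(p,p)\subset\pi_*\F^n_\p$. The same holds for $\E(p+k,p+k)$ after all dimensions are raised by $k$. Recording values and framed derivatives gives a homomorphism
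\[
D:\pi_i\E(p,p)\to\pi_{i+p}(M\x SO(n)).
\]

Up to equivalence we may replace $I$ by $\R$ and use compact supports. For $j\geq2$, the \textbf{scanning map} $\sigma:\E(j,q)\to\Omega\E(j-1,q)$ restricts an embedding to the slice where the $j$-th coordinate is $t$, and then translates the result back by $t$.

\begin{lemma}\label{L:ScanGraph}
If $i\geq1$, $x\in\pi_i\E(p,p)$, and $Dx=0$, then $\sigma^p_*G_*x=0$ in $\pi_{i+p-1}\E(1,p+1)$.
\end{lemma}

\begin{proof}
The composite $\sigma G$ is the looping of the inclusion $\E(p,p)\to\E(p,p+1)$. Hence $\sigma_*^pG_*x$ is, up to sign, the image of $\sigma_*^{p-1}x$ under the inclusion $\E(1,p)\to\E(1,p+1)$. The derivative class of $\sigma_*^{p-1}x$ is $\pm Dx$. So it suffices to factor this last inclusion, up to based homotopy, through the derivative $\E(1,p)\to\Omega(M\x SO(n))$.

Let $v$ be the direction of the standard line. Describe a framed arc as a pair $(f,\xi)$, where $\xi:\R\to GL_n^+(\R)$ has compact support and $\xi v=f'$. For $0\leq a\leq1$, the arc $t\mapsto(f(t),at)$, framed by $\xi\oplus1$, is a framed embedding of the line with direction $(v,a)$. Conjugating by a shear of $\R^{p+1}$ makes this a based homotopy of maps to $\E(1,p+1)$, starting at the inclusion.

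For $a=1$ the arc is the graph of $f$. Its normal bundle is identified with $\R^n\x0$, and its framing is then $\xi$. This defines a framed embedding for any smooth $f$ and $\xi$ that are standard outside a compact set, with no further conditions. The space of such pairs is equivalent to $\Omega(M\x SO(n))$.
\end{proof}

\subsection{Power maps and injectivity of scanning}\label{S:Power}
Let $q\geq2$, and regard $\E(q,q)$ as a space of framed $m$-component links. Let $J$ be the joining map that recombines the $w$ copies produced by $\Delta^w$. A subscript $(\ell)$ denotes localization at a prime $\ell$.

\begin{lemma}\label{L:Linear}
Let $i\geq1$, and let $\ell$ be a prime with $i+q\leq(\ell-1)(c-2)$. Let $w>0$ be a primitive root modulo $\ell$. If $y\in\pi_i\E(q,q)_{(\ell)}$ satisfies $J_*\Delta^w_*y=wy$ and $\sigma_*^{q-1}y=0$, then $y=0$.
\end{lemma}

\begin{proof}
We first realize $J\Delta^w$ by an operation $\psi$ that commutes with scanning. We then find the eigenvalues of $\psi$ on the kernel of scanning.

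\textbf{The operation $\psi$.}
Put $N_1=M\x I$ and $N=N_1\x I^{q-1}$, and let $\alpha=\{z\}\x I\subset N_1$. Let $K_1$ be the union of an open collar of $\partial N_1$ and an open tube around $\alpha$. Choose an arc $\alpha'\subset K_1$ that equals $\alpha$ near its ends and runs upward through the tube $w$ times along parallel strands. Between these passes, it returns through the collar near $\partial I^{c+1}$.

Since $N_1$ is simply connected of dimension at least $4$, an isotopy of $N_1$ fixed near the boundary carries $\alpha$ to $\alpha'$. Precede it by an isotopy that shrinks $K_1$ toward $\partial N_1\cup\alpha$. We obtain a diffeomorphism $h_1$ of $N_1$, isotopic to the identity and equal to it on a thin open collar $C_1$, with $h_1(\alpha)=\alpha'$ and $h_1(K_1)\subset K_1$. It has degree $w$ on $K_1/\partial N_1\simeq S^1$. Put $h=h_1\x\mathrm{id}:N\to N$.

Let $C_2$ be a thin open collar of $\partial I^{q-1}$. For an open set $O\subset I^{q-1}$, put
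\[
K(O)=(C_1\x I^{q-1})\cup(N_1\x C_2)\cup(K_1\x O).
\]
Then $h(K(O))\subset K(O)$. Let $F=\Emb(-,N)$, a based functor on open subsets of $N$. Define
\[
\psi:F(K(O))\to F(K(O)),\qquad\psi(f)=h^{-1}fh.
\]
This commutes with restriction in $O$. It is a restriction map followed by conjugation by a diffeomorphism of $N$, so it also acts on $T_kF(K(O))$ and $L_kF(K(O))$.

For $O_j=I^{j-1}\x(-\frac12,\frac12)^{q-j}$, the set $K(O_j)$ is a collar with one $j$-handle, and $F(K(O_j))\simeq\E(j,q)$. Represent a class in $\pi_i\E(q,q)$ by links supported in a smaller concentric cube that misses the return paths of $\alpha'\x I^{q-1}$. Inside that cube, restriction to $\alpha'\x I^{q-1}$ is cabling. Extend $h$ by the identity over the removed tubes. Then $h^{-1}$, restricted to the smaller cube, is an insertion that recombines the $w$ strands. By Lemma \ref{L:Insertion}, $\psi=J_*\Delta^w_*$ on $\pi_i\E(q,q)$.

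Fix $2\leq j\leq q$. Let $O_+$ and $O_-$ be obtained from $O_j$ by replacing its last factor $I$ by $(-\frac12,1]$ and $[-1,\frac12)$ respectively. Their union is $O_j$ and their intersection is $O_{j-1}$. So $\psi$ acts on the square
\begin{equation}\label{Eq:ScanSquare}
\vcenter{\xymatrix{F(K(O_j))\ar[r]\ar[d]&F(K(O_+))\ar[d]\\F(K(O_-))\ar[r]&F(K(O_{j-1})).}}
\end{equation}
The spaces $F(K(O_\pm))$ are contracted by sliding the half-handles into the collar. With these contractions, the resulting map $F(K(O_j))\to\Omega F(K(O_{j-1}))$ runs through the slices of an embedding, so it is $\sigma$. Hence $\psi$ commutes with $\sigma_*$. Moreover, $\ker\sigma_*$ is the image of the homotopy of the total fiber $\Psi(F)$ of \eqref{Eq:ScanSquare}.

\textbf{Eigenvalues on the kernel.}
Put $e=i+q-j\geq1$ and $\Pi=\prod_{s=2}^{\ell-1}(\psi-w^s)$. We claim that a power of $\Pi$ annihilates the kernel of $\sigma_*$ on $\pi_e\E(j,q)_{(\ell)}$.

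Call a group with an endomorphism $\psi$ \emph{admissible} if it has a finite $\psi$-invariant subnormal series with abelian quotients, each annihilated by a power of $\Pi$ after localization at $\ell$. This property passes to invariant subgroups, to quotients, and to extensions. So it suffices to show that $\pi_e\Psi(F)$ is admissible.

By (T2) and (T3), applied to the corners of \eqref{Eq:ScanSquare}, the fiber of $\Psi(F)\to\Psi(T_{\ell-1}F)$ has connectivity at least
\[
(\ell-1)(c+q-2-j)-j\ \geq\ (\ell-1)(c-2)-j\ \geq\ e.
\]
So this map is injective on $\pi_e$. Also $\Psi(T_1F)$ is contractible, because $T_1F$ takes unions to homotopy pullbacks. It remains to treat $\pi_e\Psi(L_kF)$ for $2\leq k\leq\ell-1$.

By (T1), $\Psi(L_kF)$ is a space of sections over the $k$-element subsets of $K(O_j)$. These sections are trivial near the fat diagonal, near $\partial N$, and over the subsets contained in $K(O_+)$ or in $K(O_-)$. The fibers are simply connected. The fiberwise Postnikov tower thus gives a finite invariant filtration of $\pi_e\Psi(L_kF)$ whose quotients are subquotients of relative cohomology groups of the base. The coefficients are the homotopy groups $\pi$ of the fibers.

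Since $k<\ell$, the transfer embeds these cohomology groups, after localization, in the corresponding groups for ordered configurations. There the coefficients are constant, because they extend over the simply connected space $\Conf(k,\mathrm{int}\,N)$. They are fixed by $h$, because $h$ is isotopic to the identity.

Write $X$, $X_\pm$, and $X_0$ for the quotients of $K(O_j)$, $K(O_\pm)$, and $K(O_{j-1})$ by $\partial N$. By excision, the groups for ordered configurations are
\[
H^*\bigl(X^{\wedge k},\ X_+^{\wedge k}\cup X_-^{\wedge k}\cup\{\text{fat diagonal}\};\ \pi\bigr),
\]
and $\psi$ acts on them as $h^*$. The fat diagonal is the union of the pairwise diagonals, and each intersection of these is a copy of $X^{\wedge s}$ with $1\leq s<k$. By the Mayer--Vietoris sequence, it suffices to prove admissibility of
\[
H^*\bigl(X^{\wedge s},\ X_+^{\wedge s}\cup X_-^{\wedge s};\ \pi\bigr),\qquad1\leq s\leq k.
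\]
For $s=1$ this group vanishes, since $X=X_+\cup X_-$. For $s\geq2$, recall that $X\simeq S^j$, $X_0\simeq S^{j-1}$, and $X_\pm\simeq\ast$. The map $h$ has degree $w$ on $X$, and also on $X_0$ because $j\geq2$. It therefore has degree $w^s$ on both of the spheres $X^{\wedge s}$ and $X_+^{\wedge s}\cup X_-^{\wedge s}\simeq\Sigma X_0^{\wedge s}$. So $(\psi-w^s)^2$ annihilates the relative group, and the claim follows.

\textbf{Conclusion.}
Each $y_j=\sigma_*^{q-j}y$ satisfies $\psi y_j=wy_j$. Thus $\Pi$ multiplies $y_j$ by $\prod_{s=2}^{\ell-1}(w-w^s)$, which is prime to $\ell$ because $w$ is a primitive root. By the claim, $y_{j-1}=0$ implies $y_j=0$. Since $y_1=0$, we get $y=y_q=0$.
\end{proof}

\subsection{Induction on the number of components}\label{S:ProofB}

\begin{proof}[Proof of Theorem \ref{T:B}]
The case $i=1$ is trivial, so let $i\geq2$. Graphing preserves \eqref{Eq:Split}, so we may assume that $x$ is Brunnian. Fix $\bar p\leq n-3$ and a prime $\ell$ with $i+\bar p\leq(\ell-1)(n-\bar p-2)$. This inequality persists if $\bar p$ is decreased. We first prove the following statement, for all $\p$ with entries between $1$ and $\bar p$.
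\begin{itemize}
\item[$(*)$] If $m\geq2$, $x\in\pi_i\F^n_\p$ is Brunnian, and $G^i_*x=0$, then $G_*x$ vanishes after localization at $\ell$.
\end{itemize}
We use downward induction on $m$. For large $m$, Lemma \ref{L:Brunnian} gives $x=0$.

Let $y=G_*x$, and decompose $\Delta^w_*x$ by \eqref{Eq:Split}, with $w$ as in Lemma \ref{L:Linear}. Each coordinate is killed by $G^i_*$. Because $x$ is Brunnian, the coordinate indexed by $S$ vanishes unless $S$ contains the old components $2,\dots,m$ and at least one of the $w$ new ones. If $S$ contains two or more new components, then by induction $G_*$ kills that coordinate at $\ell$. If $S=S_a$ contains only the $a$-th new component, the coordinate is $x$. Hence, at $\ell$,
\[
\Delta^w_*y=\sum_{a=1}^w(\iota_{S_a})_*y.
\]
The components of $y$ have dimension at least $2$, so $J\iota_{S_a}$ is homotopic to the identity by Lemma \ref{L:Insertion}. Thus $J_*\Delta^w_*y=wy$ at $\ell$.

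The class $x$ lies in $\pi_i\E(p,p)$, and $Dx=0$. Indeed, the coordinate of $Dx$ in $\pi_{i+p}M$ is unchanged by graphing, and $G^i_*x=0$. The coordinate in $\pi_{i+p}SO(n)$ depends only on the restriction of $x$ to its first component, which is zero. So $\sigma^p_*y=0$ by Lemma \ref{L:ScanGraph}. Lemma \ref{L:Linear}, applied to $y\in\pi_{i-1}\E(p+1,p+1)$, now proves $(*)$. This gives the second assertion of the theorem, and the first one for all summands other than knots.

Finally let $m=1$. Graphing is bijective on the homotopy groups of the outer terms of \eqref{Eq:Framed}. So $x$ lifts to a framed class, and we can change the lift so that it too is killed by $G^i_*$. Call this lift $x$. Then $Dx\in\pi_{i+p}SO(n)$ is stably trivial.

Its image in $\pi_{i+p}S^{n-1}$ is also trivial. By scanning, this follows from the fact that the unit tangent vector map $\K^n_1\to\Omega S^{n-1}$ is nullhomotopic \cite{Si}. (Secant directions deform it into a hemisphere.) The map $\pi_*SO(n)\to\pi_*SO\oplus\pi_*S^{n-1}$ is rationally injective. So after replacing $x$ by a nonzero multiple, we have $Dx=0$. The inductive step above now applies with $m=1$, and it shows that $G_*x$ has finite order.
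\end{proof}

\section{Homotopy classes from joining pure braids}\label{S:Braids}

From now on, all components have dimension $p$ and codimension $c=n-p$. We prove Theorem \ref{T:C} in Section \ref{S:Generators}. We prove Theorem \ref{T:D} and the sharpness of Theorem \ref{T:A} in Section \ref{S:Rational}, and we close with two questions.

\subsection{Integral generators in the quadruple-point-free range}\label{S:Generators}
Let $[1,1]\in\pi_{2c-3}S^{c-1}$ be the Whitehead square of the identity. The class $[b_{21},b_{31}]$ is Brunnian, and hence so is $\omega$. Up to sign, $[b_{21},b_{31}]$ is represented by moving the first point by the Whitehead product in the complement $S^{c-1}\vee S^{c-1}$ of the other two. Joining folds these two spheres together, so
\begin{equation}\label{Eq:LambdaOmega}
\lambda_1\omega=\pm[1,1].
\end{equation}
The coordinate of $\omega$ in $W_{2n-3p-3}$ is therefore $\omega'=\omega\mp G^p_*[1,1]$.

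\begin{lemma}\label{L:Omega}
For $p=1$, the class $\omega'$ generates $W_{2n-6}\cong\Z$.
\end{lemma}

\begin{proof}
By Proposition \ref{P:Theta}, $W_{2n-6}\cong\pi_{2c-2}(\Omega S^c,S^{c-1})\cong\Z$.

Suppose $c$ is even. Joining the two components sends $\omega$ to a generator of $\pi_{2n-6}\K^n_1\cong\Z$ \cite[Theorem E(b)]{K}. Since $[1,1]$ is torsion, the same is true of $\omega'$. So $\omega'$ is a generator.

Suppose $c$ is odd. By the EHP sequence, $\lambda_2$ sends a generator of $W_{2n-6}$ to $\pm[1,1]$, which has infinite order. The symmetry of $\Conf(2,\R^c)$ gives $\lambda_2G_*[1,1]=\pm[1,1]$. So it suffices to show that $\lambda_2\omega=0$. The value of $\lambda_2$ on a joined class is determined by the classes of the second and third components, regarded as independent maps into the complement of the first. For a Brunnian $3$-component class, both of these vanish.
\end{proof}

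\begin{proof}[Proof of Theorem \ref{T:C}]
(a) Since $c\geq3$, we have $2n-3p-3\leq3n-4p-6$, and Theorem \ref{T:A} applies. Each knot summand is $\Lambda$ by \cite{B}. Each triple summand is $\pi_{2c-3}S^{2c-3}\cong\Z$. By Lemma \ref{L:Brunnian} and Hilton's theorem, it is generated by the graph of $[b_{21},b_{31}]$.

Each projective summand is $\pi^s_{c-1}\RP^{n-2}_{c-1}$. This group is $\Lambda$, because a $c$-cell is present exactly when $p\geq2$, and it is attached with degree $1+(-1)^c$. By Lemma \ref{L:Omega} and Theorem \ref{T:A}(b), $\omega'$ generates it. If $\Lambda=\Z/2$, then $c-1$ is odd and $2[1,1]=0$, so $2\omega=0$ by \eqref{Eq:LambdaOmega}. In both cases $\omega$ spans a copy of $\Lambda$ complementary to $\pi_{2c-3}S^{c-1}$.

(b) First let $p=1$, so that $i\leq3n-10$ and $\RP^{n-2}_{c-1}=S^{c-1}$. We must show that all summands other than knots consist of joined braids. The sphere summands and the triple summands consist of graphs of braids.

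For $\gamma\in\pi_iS^{2n-6}$, the composite $\omega'\circ\gamma$ lies in $W_i\cong\pi^s_{i-2n+6}$. This isomorphism is induced by maps of spaces. So by Lemma \ref{L:Omega} it sends $\omega'\circ\gamma$ to the stable class of $\gamma$, up to sign. Every stable class occurs, because $i\leq4n-13$. Since the space of links is an H-space,
\[
\omega'\circ\gamma=\omega\circ\gamma\mp(G_*[1,1])\circ\gamma,
\]
and both terms are joined braids. This settles the case $p=1$.

For general $p$, we have $\J_i(p,n)=G^{p-1}_*\J_{i+p-1}(1,c+1)$ by \eqref{Eq:GJ}. The inequality $i\leq3n-4p-6$ is equivalent to $i+p-1\leq3(c+1)-10$. So the result follows from the case $p=1$ and Theorem \ref{T:A}(b).
\end{proof}

\begin{example}\label{Ex:NotBraid}
The projective summand of $\pi_0\L^{13}_{8,8}$ is $\pi^s_5\RP^{11}_4$. Here $\RP^5_4\simeq S^4\vee S^5$. The inclusion of $S^5$ is nonzero in mod $2$ homology, so it does not come from the bottom cell. It gives a link with unknotted components that is not a joined braid.
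\end{example}

\subsection{Rational classes in all degrees}\label{S:Rational}
Let $p\geq2$. Closure identifies $\pi_0\L^n_{m\cdot p}$ with the group of spherical links \cite[Lemma 4.9]{K}.

The complement of a framed long link $f$ is simply connected. By Alexander duality, the meridians identify it with $\bigvee_mS^{c-1}$ up to homotopy. Push the $j$-th component off along the framing vector given by the second coordinate. Close the result by the disk in $\partial I^n$ that is traced out by pushing the standard $P_j$ to the boundary in that direction. This defines the \textbf{longitude} $l_j(f)\in\pi_p(\bigvee_mS^{c-1})$.

\begin{lemma}\label{L:Longitudes}
We have $l_j(J_\phi f)=\sum_{\phi(a)=j}\phi_*l_a(f)$, where $\phi$ acts on wedges by sending the $a$-th sphere identically to the $\phi(a)$-th.
\end{lemma}

\begin{proof}
Choose an insertion $g$ of type $\phi$ that respects the push-off directions. It maps the complement of $f$ into that of $J_gf$ and takes meridians to meridians, so it induces $\phi_*$. Cut $l_j(J_gf)$ along the images of the closing disks. We obtain the claimed sum, plus a sphere $\beta$ that lies in $I^n-L-\mathrm{int}\,g(I^n)$ and is independent of $f$.

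Taking $f$ standard shows that $\beta$ is nullhomotopic in $I^n-L$. Now $g(I^n)$ is a regular neighborhood of a tree, and $p+1\leq n-2$. By general position, $\beta$ is already nullhomotopic outside $\mathrm{int}\,g(I^n)$.
\end{proof}

The rational homotopy Lie algebra of the wedge is free on $V=\Q\{v_1,\dots,v_m\}$, placed in degree $c-2$. So $\pi_p\otimes\Q$ vanishes unless $p-1=k(c-2)$ for some $k$. In that case it is the space $\Lie_k(V)$ of brackets of length $k$, and we put
\[
l(f)=\sum_jl_j(f)\otimes v_j,\qquad
\mathcal D(V)=\ker\bigl([\ ,\ ]:\Lie_k(V)\otimes V\to\Lie_{k+1}(V)\bigr).
\]
Lemma \ref{L:Longitudes} says that $l\circ(J_\phi)_*=\phi_*\circ l$.

For a Brunnian class with $m\geq2$, framed as in Section \ref{S:Spaces}, the $l_j$ are Haefliger's linking coefficients. By the rational form of his exact sequence \cite[Lemma 1.3]{CFS}, $l$ is an injective linear map from $\Br_0\otimes\Q$ to $\mathcal D(V)$. If no $k$ exists, then $\Br_0\otimes\Q=0$. Deleting the $j$-th component corresponds to setting $v_j=0$. So every $v_j$ occurs in each term of the image of a Brunnian class.

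\begin{proof}[Proof of Theorem \ref{T:D}]
(a) We first show that $\Br_0\otimes\Q\subset\J_0\otimes\Q$ for $m\geq2$. We may assume that $p-1=k(c-2)$.

Consider links with $k+1$ components. The multilinear part of $\mathcal D(\Q^{k+1})$ has dimension
\[
(k+1)(k-1)!-k!=(k-1)!.
\]
The multilinear Whitehead products of $b_{12},\dots,b_{1,k+1}$ also span a space of dimension $(k-1)!$. Their graphs are Brunnian, and $l_1$ recovers them; compare \cite{KKV}. Hence every multilinear element of $\mathcal D(\Q^{k+1})$ is $l$ of a rational Brunnian braid class.

Now let $u\in\Br_0\otimes\Q$ have $m$ components. Let $\delta$ be a nonzero homogeneous part of $l(u)$, of multidegree $(s_1,\dots,s_m)$. Every $s_j$ is positive, and $\sum s_j=k+1$. Choose a surjection $\phi:\{1,\dots,k+1\}\to\{1,\dots,m\}$ with fibers of sizes $s_j$. Substitute $\sum_{\phi(a)=j}v_a$ for $v_j$ in $\delta$, and let $\delta'$ be the multilinear part of the result. Then $\delta'\in\mathcal D(\Q^{k+1})$ and
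\[
\phi_*\delta'=s_1!\cdots s_m!\,\delta.
\]
So $\delta$ is $l$ of a Brunnian class in $\J_0\otimes\Q$. Summing over multidegrees and using the injectivity of $l$ gives $u\in\J_0\otimes\Q$.

It remains to consider knots. Each component of the graph of a braid is regularly homotopic to the standard one through graphs, and joining extends to immersions. So joined braids have trivial Smale invariants, in every degree. For the converse, we use Haefliger's exact sequence \cite[Section 4]{H:knots}
\[
\pi_{p+1}(\mathcal G,\mathcal G_c)\to\pi_0\K^n_p\to\pi_p(SO,SO(c)).
\]
Here $\mathcal G_c$ is the monoid of degree-one self-maps of $S^{c-1}$, $\mathcal G$ is its stabilization, and the second map is the Smale invariant. The first group is finite unless $c$ is even and $p=c-1$, or $c$ is odd and $p=2c-3$. In the first case $\pi_0\K^n_p=0$. In the second case $\pi_0\K^n_p$ is generated by a joined braid \cite[Theorem E(b)]{K}. So $\J_0\otimes\Q$ is the kernel of the Smale invariants.

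Finally, $\pi_0\K^n_p$ has rank $1$ if $p\equiv3\pmod4$ and $p\geq2c-3$, and it is finite otherwise \cite[Corollary 6.7]{H:knots}. The Smale invariant thus has rank $1$ exactly when $p\equiv3\pmod4$ and $p>2c-3$. The last inequality is $2n<3p+3$.

(b) By \eqref{Eq:GJ}, $\J_i$ lies in the image of $G_*$, and $G^i_*\J_i=\J_0$. Theorem \ref{T:B}, applied to $\L^{n-1}_{m\cdot(p-1)}$, shows that $G^i_*$ is rationally injective on the image of $G_*$. This gives the isomorphism.

Suppose a rational class $u$ lies in the image of $G_*$ and has trivial Smale invariants. Then $G^i_*u$ has trivial Smale invariants too. By (a), $G^i_*u=G^i_*u'$ for some $u'\in\J_i\otimes\Q$, and injectivity gives $u=u'$. The converse was noted above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A} (c)]
Here $d=3n-4p-5=3c-5-p$. The group of Brunnian links $S^{3c-5}\sqcup S^{3c-5}\hookrightarrow S^{4c-5}$ is infinite \cite[Corollary 1.6]{CFS}. By Theorem \ref{T:D}(a) and \eqref{Eq:GJ}, there is a Brunnian class $x\in\pi_{3c-6}\L^{c+1}_{1,1}$ all of whose iterated graphs have infinite order.

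The groups $\pi_{3c-5}S^{c-1}$ and $\pi_{3c-4}(\Omega S^c,S^{c-1})$ are finite. After taking a multiple, we may therefore assume that $\lambda_1x=0$ and $\theta x=0$. By Proposition \ref{P:Theta}, $G^{p-1}_*x$ is then an element of infinite order in the kernel of the surjection
\[
\theta:W_d\to\pi_{3c-4}(\Omega^pS^{n-1},S^{c-1}).
\]
This target has the same rank as the projective group $\pi^s_{2c-3}\RP^{n-2}_{c-1}$ in the formula, namely $1$ if $n=2p+1$ and $0$ otherwise. The other summands indexed by pairs and triples in the formula are finite in degree $d$. The claim follows.
\end{proof}

\subsection{Remaining questions}
We have proved sharpness only for equidimensional links. In general, the proof of Proposition \ref{P:Square} shows that the kernel of $\theta$ in degree $d$ comes from configurations with two points on each component.

\begin{question}
For which $p<q$ is $\theta$ still injective in degree $3n-2p-2q-5$?
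\end{question}

Theorem \ref{T:D}(b) needs $p\geq2$. For $p=1$ and $n$ odd, the joined braid $\omega$ has infinite order, while its graph has order $2$. For $p=1$, beyond the range of Theorem \ref{T:C}, we obtain only a lower bound on the rank of $\J_i$, from \eqref{Eq:GJ}.

\begin{question}
What is the rank of $\J_i\subset\pi_i\L^n_{m\cdot1}$?
\end{question}

\end{document}
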